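\documentclass[prd,10pt]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Integrable multi-fluid potentials in loop cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In loop cosmology a scalar field with a $1/\cosh^2$ potential imitates a fluid with constant $w$, but only along
one orbit, and only that orbit is known analytically. In this Letter we derive fluid-like potentials for which
\emph{all} orbits are found exactly. For any barotropic fluid with $|w(\rho)|<1$ and $dp/d\rho<1$, mixtures
included, we construct a continuous, piecewise analytic potential which reproduces the fluid through the bounce
to any prescribed accuracy, and we give its general solution. We also obtain integrable potentials, analytic on
the whole line, which imitate any $w\in(-1,1)$ or any phantom value $w<-1$ at low density. Finally we prove that
the error cannot be made zero: the $1/\cosh^2$ potential is not integrable by quadratures for any $w\in(-1,1)$.
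\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The effective dynamics of a flat universe in Loop Quantum Cosmology (LQC) follows from the constraint \cite{APS}
\begin{equation}
\mathcal{H}=-\rho_c|p|^{3/2}\sin^2 b+\frac{\pi_\phi^2}{2|p|^{3/2}}+|p|^{3/2}V(\phi)=0,
\end{equation}
where $b=\bar\mu c$ is the holonomy angle and $|p|\propto a^2$. It gives
$H^2=\frac{\kappa}{3}\rho_\phi(1-\rho_\phi/\rho_c)$ with $\kappa=8\pi G$. We use the variables
$x=\sqrt{3\kappa/2}\,\phi$, $\tau=\sqrt{3\kappa\rho_c}\,t$, $U=V/\rho_c$ and $s=\rho_\phi/\rho_c$, in which
\begin{gather}
\frac{dx}{d\tau}=\chi,\qquad \frac{d\chi}{d\tau}=-h\chi-\frac{U_x}{2},\qquad
\frac{db}{d\tau}=-\chi^2,\qquad \frac{d\ln a^3}{d\tau}=h, \label{eom}\\
s=\sin^2b=\chi^2+U,\qquad h=\sin b\cos b. \label{constraint}
\end{gather}
A variable in a subscript denotes a partial derivative, except in $\rho_\phi$, $p_\phi$, $\pi_\phi$ and
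$w_\phi\equiv p_\phi/\rho_\phi=1-2U/s$.

Mielczarek \cite{M} showed that a solution with $w_\phi=w=\text{const}\in(-1,1)$ requires, up to a shift of $x$,
\begin{equation}
U=\frac{1-k^2}{\cosh^2kx},\qquad k=\sqrt{\frac{1+w}{2}}. \label{cosh}
\end{equation}
He found this solution, noted that $\phi$ is monotonic on it, and extended the construction to $w<-1$.
A potential of this shape had appeared in Ref.~\cite{Singh}, and it was later used for the matter bounce \cite{WE}.
Up to symmetries, however, the known solution is a single orbit in a two-dimensional phase space. The other orbits
were studied qualitatively and numerically in Ref.~\cite{AAH}. They imitate the fluid only asymptotically, and on
many of them $\phi$ turns back.

In general relativity the corresponding exponential potential can be solved for all initial data \cite{SB}, as can
several other families \cite{FSS}. In LQC general solutions are known for constant $V$ \cite{MSS,GN}. We know of
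none for a non-constant continuous potential.

To state our results we fix the meaning of integrability. The orbits obey $db/dx=-\chi(x,b)$. We call $U$
\emph{integrable} on an interval if this equation has a local first integral $I(x,b)$ for which
\begin{equation}
\psi=I_{bb}/I_b \label{psi}
\end{equation}
is rational in $\chi$ and $h$, with coefficients that are arbitrary meromorphic functions of $x$. Then $I$ follows
from two quadratures, $d\ln I_b=\psi\,db+(\chi\psi+\chi_b)dx$ and $dI=I_b(db+\chi\,dx)$. The definition is modelled
on Singer's theorem \cite{Singer}: a rational planar system has a Liouvillian first integral if and only if it has
an integrating factor with rational logarithmic differential.

In this Letter we prove the following.
\begin{enumerate}
\item[(A)] Let $w(\rho)$ be continuous on $[0,\rho_c]$ and $C^1$ for $\rho>0$, with $|w|<1$ and
$d(w\rho)/d\rho<1$. For every $\epsilon>0$ there is an even continuous potential, made of finitely many analytic
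integrable arcs, which has a bouncing solution with monotonic $\phi$ and $|w_\phi-w(\rho_\phi)|<\epsilon$ at all
times. Its general solution is given by Eqs.~(\ref{I}) and (\ref{J}). Every solution that is never at rest on the
top of the potential has $w_\phi\to w(0)$ as $t\to\pm\infty$.
\item[(B)] For every $w\in(-1,1)$ there is an integrable potential, analytic on the whole line, such that
$w_\phi\to w$ as $t\to\pm\infty$ on all orbits, except possibly one orbit and its time reverse.
\item[(C)] For every $w<-1$ there is an integrable phantom potential, analytic on the whole line, with a monotonic
solution on which $w_\phi\to w$ as $\rho_\phi\to0$.
\item[(D)] For $0<k<1$ the potential (\ref{cosh}) is not integrable on any interval. Hence (A) is false for
$\epsilon=0$, whatever constant $w$ is chosen.
\end{enumerate}

The method is to turn (\ref{eom}) into the Loewner equation of an annulus, due to Komatu and Goluzin. That
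equation, and its relation to elliptic functions of varying modulus, are known \cite{Zhan,AZ}. Product formulas
similar to (\ref{Mult}) are used for Loewner chains in the half-plane \cite{KNK,ABKM}. We have not found these
tools applied to cosmology.

\section{Elliptic variables} \label{sec:elliptic}

Let $0<U<1$, and let $K(m)$ be the complete elliptic integral with parameter $m$. We define
\begin{equation}
\vartheta=\frac{2}{\pi}K(U),\qquad L=\frac{K(1-U)}{\vartheta}.
\end{equation}
As $U$ falls from $1$ to $0$, $L$ grows from $0$ to $\infty$. We have $\vartheta\ge\max\{1,\pi/(2L)\}$, and for
large $L$ we have $U\simeq16e^{-2L}$ and $\vartheta=1+O(U)$. The constraint (\ref{constraint}) is solved by Jacobi
functions with parameter $1-U$,
\begin{equation}
\sin b=\sqrt U\,\text{nd}(\vartheta v),\qquad \cos b=\sqrt{1-U}\,\text{cd}(\vartheta v),\qquad
\chi=\sqrt{U(1-U)}\,\text{sd}(\vartheta v). \label{param}
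\end{equation}
We treat these as functions of $(v,L)$. They satisfy
\begin{equation}
b_v=\vartheta\chi,\qquad \chi_v=\vartheta h,\qquad w_\phi=1-2\,\text{dn}^2(\vartheta v). \label{bv}
\end{equation}
The variable $v$ has period $4L$. The field turns at $v=0,2L$ and the universe bounces at $v=\pm L$. It expands for
$|v|<L$. Time reversal is $v\to v+2L$, and the reflection $x\to-x$ is $v\to-v$.

We also need the theta function and its logarithmic derivative,
\begin{align}
\Theta(v)&=\sum_{n\ge0}(-1)^ne^{-(2n+1)^2L/2}\sinh(2n+1)v,\\
Z(v)&=\frac{\Theta'(v)}{\Theta(v)}=\coth v+\sum_{n\ge1}\left[\coth(v+2nL)+\coth(v-2nL)\right]. \label{Z}
\end{align}
Their dependence on $L$ is left implicit. The zeros of $\Theta$ are simple and form the lattice
$2L\mathbb Z+i\pi\mathbb Z$. Moreover \cite{WW}
\begin{equation}
\Theta_L=-\tfrac12\Theta'',\qquad \Theta(v+2L)=-e^{2v+2L}\Theta(v),\qquad Z(v+2L)=Z(v)+2. \label{theta}
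\end{equation}
The function $Z$ is odd and $i\pi$-periodic. It decreases on $(0,2L)$, has $Z(L)=1$, and tends to $\coth v$ as
$L\to\infty$.

Now consider $Y=-b_L/b_v=-s_L/s_v$. The function $s$ is even and elliptic of order two, with periods $2L$ and
$i\pi$. At the half-periods $0$, $L$, $i\pi/2$, $L+i\pi/2$ it takes the double values $U,1,0,\infty$. The last
three do not depend on $L$, so $Y$ is regular there. Thus $Y$ has only simple poles, on the lattice. It is odd and
$i\pi$-periodic, and differentiating $s(v+2L,L)=s(v,L)$ in $L$ gives $Y(v+2L)=Y(v)+2$. If $c$ is its residue, then
$Y-cZ$ is entire with an elliptic derivative, hence linear. Being odd and $i\pi$-periodic, it vanishes. The shift
by $2L$ then gives $c=1$, so
\begin{equation}
b_L=-Z\,b_v. \label{bL}
\end{equation}

Along an orbit $db=-\chi\,dx$. Wherever $U_x\neq0$, Eqs.~(\ref{bv}) and (\ref{bL}) therefore give
\begin{equation}
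\frac{dv}{dL}=Z(v)-f(L),\qquad x=\int\vartheta f\,dL. \label{Loewner}
\end{equation}
This is the Loewner equation. Choosing a decreasing potential is the same as choosing a function $f>0$.

To find the scale factor we differentiate (\ref{bL}) in $v$. Along an orbit this yields
$d\ln|b_v|=-Z'dL+(b_{vv}/b_v)(dv-Z\,dL)$. By (\ref{bv}) and (\ref{Loewner}) the last term equals
$-h\,dx/\chi=-d\ln a^3$. Hence
\begin{equation}
\frac{d}{dL}\ln\left|a^3\vartheta\chi\right|=-Z'(v). \label{volume}
\end{equation}

\section{Multi-fluid potentials} \label{sec:multi}

A curve $v=A(L)$ is an orbit exactly when $f=Z(A)-dA/dL$. We build our potentials from straight lines,
\begin{equation}
A=\alpha+\beta L,\qquad x=\int\vartheta\,\left[Z(A)-\beta\right]dL, \label{line}
\end{equation}
on ranges of $L$ where $0<A\le L$ and $\beta<Z(A)$. The last condition always holds if $\beta<1$. On such a line
$\vartheta v$ is a constant combination of $K(U)$ and $K(1-U)$, as in Picard's solutions of the sixth Painlev\'e
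equation \cite{Maz}. We show in Section~\ref{sec:analytical} that every potential (\ref{line}) is integrable.

The simplest choice is the horizontal ray
\begin{equation}
|x|=\int_\alpha^L\vartheta\,Z(\alpha)\,dL,\qquad L\ge\alpha,\qquad
\alpha=\alpha_w\equiv\text{artanh}\sqrt{\frac{1+w}{2}}. \label{simple}
\end{equation}
Like (\ref{cosh}), this is an even hump with tails $U\propto e^{-2k|x|}$, though its top is a corner. The orbit
$v=\alpha$ bounces at $x=0$, and on it $w_\phi\to1-2/\cosh^2\alpha=w$.

Next take any $w(\rho)$ as in (A). This covers every finite mixture of non-interacting fluids with $|w_i|<1$,
because $w$ and $dp/d\rho$ are then weighted means of the $w_i$. An orbit that imitates the fluid exactly has
$U=\frac12[1-w(\rho_cs)]s$. By assumption $dU/ds>0$, so $s$ is a decreasing function of $L\in[L_0,\infty)$ with
$s(L_0)=1$. The relation $\text{dn}^2(\vartheta B)=U/s$ defines a continuous curve $v=B(L)$ with
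\begin{equation}
B(L_0)=L_0,\qquad 0<B<L\ \text{ for }L>L_0,\qquad B(\infty)=\alpha_{w(0)}.
\end{equation}
For $L>L_0$ the curve is $C^1$. There $s_v>0$ and $0>ds/dL=s_v[dB/dL-Z(B)]$, so
\begin{equation}
dB/dL<Z(B). \label{slope}
\end{equation}

We replace $B$ by a polygon $A$. It joins the points of the curve at $L_0<L_1<\dots<L_N$, continues to the point
$v=\alpha_{w(0)}$, $L=L_N+1$, and ends with a horizontal ray. We take $L_1$ close to $L_0$, $L_N$ large, and then a
fine division of $[L_1,L_N]$. The polygon is then uniformly close to $B$ and lies in the convex region $0<v\le L$.
Its first side and its last two sides have $\beta<1$. The other sides have $\beta<Z(A)$ by (\ref{slope}) and
compactness. So (\ref{line}), integrated from $L_0$, defines a continuous decreasing potential on $x\ge0$. We extend
it evenly.

The polygon is an orbit of this potential. It starts from a bounce at $x=0$ and has $\chi>0$. The symmetry
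$(x,\tau)\to(-x,-\tau)$ continues it to a complete bouncing solution with monotonic field. The error
$w_\phi-w(\rho_cs)$ is a continuous function of $(v,L)$ which vanishes on $v=B(L)$. For bounded $v$ it converges
uniformly as $L\to\infty$, so it is uniformly continuous there. It is therefore smaller than $\epsilon$ on the whole
polygon once $A$ is close enough to $B$.

\section{Analytical solutions} \label{sec:analytical}

\subsection{General solution}

We start from Kronecker's identity, valid for $0<A<2L$:
\begin{equation}
F(y,A)\equiv\frac{\Theta'(0)\,\Theta(y+A)}{\Theta(y)\,\Theta(A)}
=\sum_{n\in\mathbb Z}e^{-2nA}\left[1+\coth(y+2nL)\right]. \label{Kron}
\end{equation}
Indeed, both sides are $i\pi$-periodic in $y$, gain the factor $e^{2A}$ under $y\to y+2L$, and have the same poles
and residues. Their difference is an entire function $\sum_jc_je^{2jy}$ with $c_j(e^{4jL}-e^{2A})=0$, so it is zero.

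Fix a potential (\ref{line}). On each of the half-lines $z<0$ and $z>0$ let $G$ be a primitive of
\begin{equation}
G'(z)=e^{-\beta z}(1+\coth z),
\end{equation}
chosen to vanish at infinity whenever $G'$ is integrable there. For $\beta=0$ we take $G=\ln|1-e^{2z}|$. Define
\begin{equation}
I(v,L)=\sum_{n\in\mathbb Z}e^{-2n\alpha}\,G(y+2nL),\qquad y=v-\alpha-\beta L. \label{I}
\end{equation}
Since $G=O(zG')$ at both infinities, this series and its derivatives converge geometrically, like (\ref{Kron}).
Taking $(y,L)$ as independent variables and differentiating term by term, we find
\begin{equation}
\frac{\partial I}{\partial y}=e^{-\beta y}F,\qquad
\frac{\partial I}{\partial L}=-e^{-\beta y}\frac{\partial F}{\partial A}=-e^{-\beta y}F\,[Z(v)-Z(A)]. \label{dI}
\end{equation}
On the other hand (\ref{Loewner}) reads $dy/dL=Z(v)-Z(A)$. Therefore \emph{$I$ is constant on every orbit}. The
lines $y\in2L\mathbb Z$ are the orbits on which $I=-\infty$.

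In the variables $(v,L)$ we have shown that $I_L+(Z-f)I_v=0$. Differentiating in $v$ gives
$d\ln|I_v|/dL=-Z'(v)$ along orbits. Comparison with (\ref{volume}) yields
\begin{equation}
a^3=J\,\frac{I_v}{\vartheta\chi}
=J\,\frac{e^{-\beta(v-A)}\,\Theta'(0)\,\Theta(v)}{\vartheta\chi\,\Theta(A)\,\Theta(v-A)},\qquad J=\text{const}. \label{J}
\end{equation}
This expression is regular at turning points, where $\Theta(v)$ and $\chi$ vanish together.

Equations (\ref{I}) and (\ref{J}) are the general solution. The value of $I$ determines $v$ as a function of
$\phi$ on each monotonic part of the orbit. Then (\ref{param}) gives $\dot\phi$, $\rho_\phi$ and $H$,
Eq.~(\ref{J}) gives $a$, and $\tau=\int dx/\chi$. On the lines $y\in2L\mathbb Z$ one obtains $a$ directly from
(\ref{volume}). At a junction of two arcs $v$ and $a$ are continuous, which fixes $I$ and $J$ on the next arc.

Finally, $\partial_v\ln I_v=Z(v)-Z(v-A)-\beta$ is elliptic. It is thus rational in $s$ and $s_v=2\vartheta h\chi$.
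So
\begin{equation}
\psi=\frac{\partial_v\ln I_v}{\vartheta\chi}-\frac{h}{\chi^2} \label{psiv}
\end{equation}
is rational in $\chi$ and $h$, as the definition of integrability requires.

\subsection{Early and late times} \label{sec:late}

Solutions exist for all $\tau$, because $\chi$ and $h$ are bounded. From (\ref{eom}),
\begin{equation}
\frac{d}{d\tau}(a^3\chi)=-\frac12a^3U_x. \label{push}
\end{equation}
In a region where $U_x<0$, the velocity can therefore change sign only once, from negative to positive. The field
cannot tend to a finite limit while $|U_x|$ stays away from zero. Otherwise $\int|\chi|d\tau$ would be finite, and
integrating the second equation of (\ref{eom}) would make $\chi$ unbounded.

For the potentials of Section~\ref{sec:multi} it follows that a solution which is never at rest on the top comes
from infinity and goes to infinity. It either crosses the top monotonically or turns once. In particular it meets
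each junction at most twice.

Consider a part of an orbit on which $L\to\infty$, and suppose that $f\to\coth\alpha$ with $\alpha>0$. By symmetry
we may take $0<v<2L$. Fix a small $\delta>0$. Since $Z$ decreases and tends to $\coth$, for large $L$
Eq.~(\ref{Loewner}) makes $dv/dL$ uniformly negative for $v\ge\alpha+\delta$ and uniformly positive for
$v\le\alpha-\delta$. Hence
\begin{equation}
v\to\alpha,\qquad w_\phi\to2\tanh^2\alpha-1. \label{limit}
\end{equation}
Taking $\alpha=\alpha_{w(0)}$ completes the proof of (A).

\subsection{Internal time and passage through the bounce}

As an application consider the potential (\ref{simple}), for which
\begin{equation}
I(v,L)=\sum_{n\in\mathbb Z}\left(\frac{1-k}{1+k}\right)^{n}\ln\left|1-e^{2(v-\alpha)+4nL}\right|. \label{Isimple}
\end{equation}
Take an orbit that neither bounces nor stops on the top. Let $(v_*,L_*)$ be its point of largest $U$. Using the two
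symmetries, we assume that the universe expands at this point and that the field comes from $x=+\infty$. Then
either $v_*=0$ and $L_*>\alpha$, or $-\alpha<v_*<0$ and $L_*=\alpha$.

The function $I(v,\alpha)$ increases on $(-\alpha,0)$, since $F>0$ there. By (\ref{dI}),
$dI(0,L)/dL=[\Theta'(0)/\Theta(\alpha)]^2>0$. Thus $\phi$ is a global internal time if and only if the incoming
value of $I$ satisfies
\begin{equation}
I<I(0,\alpha)=\sum_{n\in\mathbb Z}e^{-2n\alpha}\ln\left|1-e^{(4n-2)\alpha}\right|. \label{clock}
\end{equation}

We can also compare the amounts of fluid $Q_\pm=\lim_{t\to\pm\infty}a^3\rho_\phi^{1/(1+w)}$. For dust these are the
comoving masses. When $L\to\infty$ and $y\to0$, Eq.~(\ref{Isimple}) gives $I=\ln|2y|+L/\sinh^2\alpha+o(1)$ and
$I_v\simeq1/y$. At late times, by (\ref{J}),
\begin{equation}
a^3|\chi|\simeq2|J|\exp\left(L/\sinh^2\alpha-I\right). \label{asym}
\end{equation}
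Since $\chi^2\simeq k^2s\propto e^{-2L}$, the limit $Q_+$ exists. At early times $v+2L\to\alpha$, and
$I(v+2L,L)=e^{2\alpha}I(v,L)$. So (\ref{asym}) holds there with $I$ replaced by $2\alpha+e^{2\alpha}I$.

If the orbit crosses the top, we continue it by the reflection $v_*\to-v_*$. This multiplies $|J|$ by
$|\Theta(v_*+\alpha)/\Theta(v_*-\alpha)|=e^{2v_*}$, by (\ref{J}) and (\ref{theta}) at $L=\alpha$. For both types of
orbit we obtain the exact relation
\begin{equation}
\ln\frac{Q_+}{Q_-}=2(\alpha+v_*)+e^{2\alpha}I(v_*,L_*)-I(-v_*,L_*). \label{Q}
\end{equation}

\section{Smooth potential} \label{sec:smooth}

The potentials above have corners. To obtain an analytic one we replace the orbit $v=\alpha=\alpha_w$ by two complex
orbits $A=\alpha+i\eta(L)$ and $\bar A$. Both solve (\ref{Loewner}) if
\begin{equation}
f=\text{Re}\,Z(A),\qquad \frac{d\eta}{dL}=\text{Im}\,Z(A). \label{smooth}
\end{equation}
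We fix $\eta=\pi/4$ at $L=\alpha$. The function $\eta$ is part of the definition of the potential and does not depend
on the initial data of the field.

We first check that this defines a potential on the whole line. Write
\begin{equation}
\coth(r+i\eta)=\frac{\sinh2r-i\sin2\eta}{\cosh2r-\cos2\eta},
\end{equation}
and call the real part $g(r)$. By (\ref{Z}), $d\eta/dL\le-\sin2\eta/(1+\cosh2\alpha)$ for $0<\eta<\pi/2$. The value
$\eta=\pi/2$ is an equilibrium, and so is $\eta=0$ for $L\ge\alpha$. Hence $\eta$ exists for all $L>0$, stays in
$(0,\pi/2)$, decreases, and tends to zero exponentially.

For $L\le\alpha$ we have $\cos2\eta\le0$, so the odd function $g$ is increasing. Each bracket in (\ref{Z}) then has
positive real part, and $f\ge g(\alpha)\ge\tanh\alpha$. Together with $\vartheta\ge\pi/(2L)$ this shows that
$x\to-\infty$ as $L\to0$.

For $L>\alpha$ the point $A$ lies in the strip $0<\text{Re}\,v<L$. There $\text{Re}\,Z$ is harmonic and
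$i\pi$-periodic. It equals $0$ on the left edge and $1$ on the right edge, and its lower limit at the poles is
non-negative. The minimum principle gives $f>0$. For large $L$ the difference $f-\coth\alpha$ is exponentially
small. Thus $U(x)$ is analytic on $\mathbb R$, decreases from $1$ to $0$, and has the tail $U\propto e^{-2kx}$.

To integrate the model we use the addition formula for the Weierstrass $\zeta$ function \cite{WW}. In our notation
it reads
\begin{equation}
[Z(v-A)-Z(v)+Z(A)]^2+Z'(v-A)+Z'(v)+Z'(A)=C\equiv\Theta'''(0)/\Theta'(0).
\end{equation}
From (\ref{theta}), $\partial_L\ln\Theta=-\frac12(Z'+Z^2)$. For two solutions $v$ and $A$ of (\ref{Loewner}) we
therefore have
\begin{align}
\frac{d}{dL}\ln\Theta(v)&=\tfrac12\left[Z(v)^2-Z'(v)\right]-fZ(v),\\
\frac{d}{dL}\ln\Theta(v-A)&=\tfrac12\left\{[Z(v)-Z(A)]^2+Z'(v)+Z'(A)-C\right\}.
\end{align}
For real $v$ we subtract the real part of the second line from the first. The terms with $Z(v)$ cancel by
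(\ref{smooth}). It follows that
\begin{equation}
M=\frac{\Theta(v)}{|\Theta(v-A)|}\,
\exp\left\{\frac12\int\left[\text{Re}\,\frac{\Theta''(A)}{\Theta(A)}-C\right]dL\right\} \label{Mult}
\end{equation}
obeys $d\ln|M|/dL=-Z'(v)$. This is the condition for $M$ to be an integrating factor of (\ref{Loewner}). With
(\ref{volume}), the general solution is
\begin{equation}
I=\int M\left\{dv-[Z(v)-f]\,dL\right\}=\text{const},\qquad a^3=\frac{JM}{\vartheta\chi}.
\end{equation}
The function $\partial_v\ln M$ is elliptic, so the potential is integrable by (\ref{psiv}).

By Section~\ref{sec:late}, at each end of an orbit either $L\to\infty$ or $L\to0$. In the first case (\ref{limit})
gives $w_\phi\to w$. Two orbits with $0<v<2L$ cannot both reach $L\to0$. Their distance would grow as $L$ decreases,
because $Z'<0$, and yet it is less than $2L$. This proves (B).

\section{Phantom field} \label{sec:phantom}

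For a phantom field with potential $\rho_cW(x)$ the equations are
\begin{equation}
\sin^2b=W-\chi^2,\qquad \frac{d\chi}{d\tau}=-h\chi+\frac{W_x}{2},\qquad \frac{db}{d\tau}=\chi^2.
\end{equation}
The substitution $b\to\pi/2-b$, $W=1-U$ turns them into (\ref{eom}) and (\ref{constraint}), and leaves $x$, $\chi$,
$h$ and $a$ unchanged. This is an exact form of the exchange of roles between the two kinds of field at high density
noted in Ref.~\cite{Singh}.

We take the line (\ref{line}) with $\alpha=0$ and $0<\beta<1$:
\begin{equation}
W=1-U,\qquad x=\int\vartheta\,[Z(\beta L)-\beta]\,dL,\qquad 0<L<\infty. \label{phantom}
\end{equation}
The integrand is at least $(1-\beta)\max\{1,\pi/(2L)\}$. So $W$ is analytic on the whole line and rises from $0$ to
$1$. The general solution is again given by (\ref{I}) and (\ref{J}).

On the orbit $v=\beta L$ the field is monotonic, and (\ref{param}) gives $\rho_\phi/V=\text{cd}^2(\beta K(W))$,
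with parameter $W$. As $W\to0$ this tends to $\cos^2(\pi\beta/2)$, so
\begin{equation}
w_\phi=1-\frac{2V}{\rho_\phi}\to-1-2\tan^2\frac{\pi\beta}{2}.
\end{equation}
Every $w<-1$ is obtained for one value of $\beta$, which proves (C).

\section{Non-integrability for exactly constant $w$} \label{sec:nogo}

We now prove (D). Since (\ref{cosh}) is even, it suffices to consider $x>0$. The top of the potential carries the
expanding de Sitter solution $x=\chi=0$, $h=h_0=k\sqrt{1-k^2}$. Near it $x_{\tau\tau}+h_0x_\tau-h_0^2x=0$, with
exponents $h_0(-1\pm\sqrt5)/2$. It is a saddle, and for every $k$ the ratio of the decay rate to the growth rate is
the irrational number
\begin{equation}
\lambda=\frac{3+\sqrt5}{2}.
\end{equation}
By the argument following (\ref{push}), the stable and the unstable separatrix each cross every line $x=x_0>0$
once, with $\chi\ne0$.

\emph{Step 1: the separatrices are not algebraic.} Put $r=1/\cosh^2kx$. From $ds/dx=-2h\chi$, every orbit satisfies
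\begin{equation}
k^2(1-r)\left(r\frac{ds}{dr}\right)^2=s(1-s)\left[s-(1-k^2)r\right]. \label{alg}
\end{equation}
A non-constant algebraic solution has a Puiseux series $s=cr^\nu+\dots$ at $r=\infty$, with $c\neq0$.
\begin{itemize}
\item If $\nu>1$ or $\nu<0$, the left side has order $2\nu+1$. The right side has order $3\nu$ or $\nu+1$
respectively, so the orders differ.
\item If $\nu=0$, write $s=c+c_1r^\mu+\dots$ with $\mu<0$. The left side has order $1+2\mu$, and the right side has
order $1$ or $1+\mu$. Again they differ.
\item If $0<\nu<1$, the leading terms require $-k^2\nu^2=1-k^2$, which is impossible.
\item If $\nu=1$, they require $c=1$. A first correction $s=r(1+c_1r^\mu+\dots)$ with $\mu<0$ would then require
$2k^2(1+\mu)=2k^2+1$, which is impossible.
\end{itemize}
So $s=r$, the orbit of Ref.~\cite{M}, is the only non-constant algebraic solution. On a separatrix $s$ is not
constant and tends to $1-k^2$ as $r\to1$. It is therefore transcendental over the field
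$\mathbb K=\mathbb C(\tanh kx)$.

\emph{Step 2: there is no rational first integral.} Fix $x_0>0$. For $0<z<x_0$ take the orbit that turns at $x=z$
with $h>0$. It crosses $x=x_0$ once before and once after turning, at $b=b_-(z)$ and $b=b_+(z)$. By transversality
these functions are analytic, with non-zero derivatives. As $z\to0$ they tend to the values $b_\pm(0)$ on the
separatrices. A smooth planar saddle is $C^1$-conjugate to its linear part \cite{Hartman}, so
\begin{equation}
|b_+(z)-b_+(0)|\asymp|b_-(z)-b_-(0)|^{\lambda}\qquad(z\to0), \label{Dulac}
\end{equation}
where $\asymp$ means that the ratio of the two sides stays between positive constants.

Suppose that a non-constant first integral $\Phi$ is rational in $\chi,h$, with coefficients meromorphic near
$x_0$. After a small shift of $x_0$, it restricts to a non-constant rational function on the curve $x=x_0$. It takes
equal values at the two crossings when $z$ is close to $x_0$. By analyticity it does so for all $z\in(0,x_0)$.
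Expanding $\Phi$ at the two separatrix points then gives (\ref{Dulac}) with a rational exponent. This is a
contradiction.

\emph{Step 3: $\psi$ must have a pole on a separatrix.} Suppose that (\ref{cosh}) is integrable near $x_0$. Let
$D=\partial_x-\chi\partial_b$. Differentiating $DI=0$ in $b$ gives $DI_b=\chi_bI_b$, and then
\begin{equation}
D\psi-\chi_b\psi=\chi_{bb}. \label{linear}
\end{equation}
This is an identity between rational functions, so it holds on the whole curve $h^2=s(1-s)$, $s=\chi^2+U$.

Near the turning point at $x_0$, the label $z$ is an analytic first integral. So $z_{bb}/z_b$ also solves
(\ref{linear}), and $z_b$ solves the homogeneous equation. Hence $(\psi-z_{bb}/z_b)/z_b$ is a meromorphic first
integral, that is, a function of $z$ alone. On $x=x_0$ this says that
\begin{equation}
\psi_+b_+'+\frac{b_+''}{b_+'}=\psi_-b_-'+\frac{b_-''}{b_-'}, \label{affine}
\end{equation}
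where $\psi_\pm$ are the values of $\psi$ at the two crossings. By analyticity (\ref{affine}) holds on all of
$(0,x_0)$. If $\psi$ were regular at both separatrix points, integrating (\ref{affine}) would give $b_+'/b_-'$ a
finite non-zero limit as $z\to0$. This contradicts (\ref{Dulac}). The argument applies to all nearby $x_0$ except
isolated ones, so $\psi$ has a pole along one of the separatrices. We call this separatrix $\Sigma$.

\emph{Step 4: the pole can be moved.} Equation (\ref{linear}) amounts to algebraic differential equations over
$\mathbb K$ for the coefficients of $\psi$. We work in a universal differential extension of $\mathbb K$
\cite{Kolchin}. The orbit equation has first order. Hence each of its transcendental solutions $(\chi,h)$ generates,
up to isomorphism, the same differential field: the function field of the curve above with the derivation $D$. By
Step 1, $\Sigma$ is such a solution. If $\Sigma_1$ is any other, the isomorphism $\Sigma\mapsto\Sigma_1$ extends to
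the coefficients of $\psi$. It carries $\psi$ to a solution $\psi_1$ of (\ref{linear}) with a pole at $\Sigma_1$.

There are infinitely many transcendental solutions. We choose $\Sigma_1$ where $\psi$ is regular. In the same way we
obtain $\psi_2$, with a pole at a solution $\Sigma_2$ where both $\psi$ and $\psi_1$ are regular. Then
\begin{equation}
\Phi=\frac{\psi_2-\psi}{\psi_1-\psi}
\end{equation}
is rational in $\chi,h$ and satisfies $D\Phi=0$. Also $\Phi_b\ne0$, because $\Phi$ has a pole at $\Sigma_2$.

These conditions form a finite system of algebraic differential equations and inequations over $\mathbb K$ for the
coefficients of $\Phi$. If such a system is solvable in some differential extension, it has an analytic solution
near every $x_0$ outside a discrete set. This is Ritt's existence argument \cite{Ritt}: one takes a characteristic
set, chooses initial data at which its initials, its separants and the inequations do not vanish, and applies
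Cauchy's theorem. Choosing $x_0>0$ contradicts Step 2. This proves (D).

In particular the model has no Liouvillian first integral on the phase space $(\phi,\dot\phi,H)$. Indeed, in the
coordinates $h/s$ and $\chi+\sqrt{1-k^2}\tanh kx$ it is a rational planar system, so Singer's theorem would supply a
rational $\psi$.

\section{Summary} \label{sec:summary}

We have written the effective LQC equations for a monotonic potential with $0<V<\rho_c$ as a Loewner equation. An
equation of state then becomes a curve in the $(L,v)$ plane, and straight lines give integrable potentials. This
extends the construction of Ref.~\cite{M} from constant $w$ to barotropic fluids and their mixtures, and from one
orbit to the general solution. The price is an arbitrarily small error in the equation of state. For constant $w$ we
have shown that this price must be paid. For the simplest potential we have found exactly when $\phi$ is an internal
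time, Eq.~(\ref{clock}), and how the amount of fluid changes across the bounce, Eq.~(\ref{Q}).

The potentials that are accurate at all densities have finitely many corners, while the everywhere analytic ones
reproduce $w$ only at low density. We have not shown that both properties can hold together. All the results concern
the homogeneous effective equations; perturbations and the full quantum theory are not treated.

\appendix
\section{Constants of motion: direct verification} \label{sec:appendix}

We check the general solution in two cases that need no elliptic functions.

First let $L\to\infty$ at fixed $y$ in (\ref{Isimple}). This is the classical limit, in which the potential is
exponential and
\begin{equation}
I=\ln|1-e^{2y}|+\frac{2y}{e^{2\alpha}-1}+\frac{L}{\sinh^2\alpha}.
\end{equation}
Here $I_y=\sinh v/(\sinh y\sinh\alpha)$ and $dy/dL=\coth v-\coth\alpha=-\sinh y/(\sinh v\sinh\alpha)$. Their product
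is $-1/\sinh^2\alpha$, so $dI/dL=0$. This is the classical solution of Ref.~\cite{SB}.

Second, take $\alpha=0$ and $\beta=1/2$, keeping the holonomy corrections in full. On the line $v=L/2$ we have
$s=\sqrt U$, so $ds/dx=-2h\chi=-2s(1-s)$. Hence
\begin{equation}
U=\sigma^2,\qquad \sigma=\frac{1}{1+e^{2x}}.
\end{equation}
The phantom partner $W=1-\sigma^2$ is the case $w=-3$ of (\ref{phantom}). On an arbitrary solution define
$R=(1-\sigma)\sin b-\chi\cos b$. Using (\ref{eom}), $\chi^2=s-\sigma^2$ and $d\sigma/d\tau=-2\sigma(1-\sigma)\chi$,
we find
\begin{equation}
\frac{dR}{d\tau}=-(1-\sigma)(s+\sigma^2)\cos b+(1+2\sigma-\sigma^2-2s)\chi\sin b
=-\left[2h+(1-\sigma)\chi\right]R.
\end{equation}
Therefore
\begin{equation}
\frac{a^6}{\sqrt\sigma}\left[(1-\sigma)\sin b-\chi\cos b\right]=\text{const}
\end{equation}
on every solution. Up to a numerical factor this is the constant $J^2$ of Eq.~(\ref{J}).

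\end{document}
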